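\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newtheorem{problem}[equation]{Problem}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\D}{\Delta}
\newcommand{\G}{\Gamma}
\newcommand{\GE}{\mathcal{G}}
\newcommand{\SE}{\mathcal{S}}
\newcommand{\CE}{\mathcal{C}}
\newcommand{\wH}{\widetilde{H}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\del}{\operatorname{del}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\Tor}{\operatorname{Tor}}

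\begin{document}

\title[Regularity of partially linear monomial ideals]{Regularity of monomial ideals with partially linear resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Castelnuovo-Mumford regularity, prime complex, maximal shift, linear syzygies, Serre's condition, cohomological dimension.}
\subjclass[2020]{13D02, 13F55, 13D45, 05E40, 05E45.}

\begin{abstract}
We determine asymptotically the largest regularity of a squarefree monomial ideal in $n$ variables that is generated in degree $d$ and whose resolution is linear for $p-1$ steps. It equals $(1-1/b)n+O(\log n)$, where $b=\lceil d/p\rceil$. The error term is bounded if the remainder of $d-1$ modulo $p$ is less than $b$, and it tends to infinity otherwise.

By Alexander duality, this gives the largest cohomological dimension of a squarefree monomial ideal of height $c$ under Serre's condition $(S_k)$, and answers the monomial case of a question of Dao, Huneke and Schweig asymptotically in every height. The growth is logarithmic at most when $k\geq c$, and linear when $k<c$. For $k=2$ and even $c\geq 4$, the answer is $(1-2/c)n+O(1)$, which improves the leading term in a bound of Dao and Vu.

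The proofs extend the prime complexes of B\i y\i ko\u{g}lu and Civan from the regularity to an arbitrary integer slope in the Betti table. They show that for monomial ideals generated in bounded degree, a single inequality $t_p<(b+1)p$ for a maximal shift forces $t_i\leq bi+O(\log i)$ for all $i$.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

A basic question on free resolutions is how far their first few steps control the remaining ones. Let $I$ be a proper homogeneous ideal in a polynomial ring $R$ with $n$ variables over a field $\kk$. The \emph{maximal shifts} of $R/I$ are the numbers
\begin{equation*}
t_i(R/I):=\max\{j\colon \beta_{i,j}(R/I)\neq 0\},
\end{equation*}
with $\max\emptyset=-\infty$, and the (Castelnuovo-Mumford) regularity is $\reg(R/I)=\max_i\,(t_i(R/I)-i)$. A nonzero ideal $I$ satisfies \emph{property $N_{d,p}$} if it is generated in degree $d$ and $t_i(R/I)\leq i+d-1$ for $1\leq i\leq p$. Thus $N_{d,2}$ means that $I$ is linearly presented. For $n\geq d$, we put
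\begin{equation*}
r_{d,p}(n):=\max\{\reg(R/I)\colon I \text{ is a squarefree monomial ideal satisfying } N_{d,p}\}.
\end{equation*}

The problem of estimating $r_{d,p}(n)$ comes from local cohomology. For an ideal of big height $c$, Faltings~\cite{Fa} bounded the cohomological dimension $\cd(R,I)$ by a function with leading term $(1-1/c)n$. Huneke and Lyubeznik~\cite{HL} lowered this to $(1-2/(c+1))n$ when $R/I$ is normal. Dao, Huneke and Schweig~\cite[Question 1.1]{DHS} then asked what can be said when $R/I$ satisfies Serre's condition $(S_k)$. For squarefree monomial ideals of height $c$, Alexander duality turns their question into that of finding $r_{c,k}(n)$. Dao and Eisenbud~\cite{DE} also ask for sharp bounds on the regularity of monomial ideals satisfying $N_{d,p}$.

The answer has been known in several cases. For quadrics, $r_{2,p}(n)=O(\log n)$ whenever $p\geq 2$~\cite{DHS}, and this function is unbounded by a theorem of Constantinescu, Kahle and Varbaro~\cite{CKV}, which builds on work of Januszkiewicz and \'Swi\k{a}tkowski~\cite{JS} and of Osajda~\cite{Os}. For linear presentations, Dao and Vu~\cite{DV} proved that
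\begin{equation*}
r_{d,2}(n)\leq \max\Big\{d-1,\Big\lfloor \frac{(d-1)n}{d+1}\Big\rfloor\Big\},
\end{equation*}
which settled the squarefree monomial case of a question of Dao and Takagi~\cite{DT}. Their bound is sharp for odd $d$, and they leave its sharpness for even $d$ open. In general, the subadditivity $t_{i+j}\leq t_i+t_j$, proved for monomial ideals by Adiprasito, Bj\"orner, Hakavuori, Margaritis and Welker~\cite{ABHMW}, yields
\begin{equation}\label{eq:subadd}
r_{d,p}(n)\leq \frac{d-1}{d-1+p}\,n+p.
\end{equation}
To our knowledge, no smaller coefficient of $n$ was known for any $d\geq 3$. We find the right coefficient for all $d$ and $p$, and we decide when the error term is bounded.

\begin{theorem}\label{thm:main}
Let $d$ and $p$ be positive integers, let $b=\lceil d/p\rceil$, and let $\rho$ be the remainder of $d-1$ modulo $p$. There is a constant $C=C(d,p)$ such that, over every field and for all $n\geq\max\{d,2\}$,
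\begin{equation*}
\Big(1-\frac1b\Big)n-C\;\leq\; r_{d,p}(n)\;\leq\; \Big(1-\frac1b\Big)n+C\log n.
\end{equation*}
Moreover, the difference $r_{d,p}(n)-(1-1/b)n$ is bounded if $\rho<b$, and it tends to infinity with $n$ if $\rho\geq b$.
\end{theorem}

The coefficient $1-1/b$ is strictly smaller than the one in~\eqref{eq:subadd} unless $p$ divides $d-1$. Some small cases are compared below.

\begin{center}
\begin{tabular}{|c||c|c|c|c|c|}
\hline
$(d,p)$ & $(4,2)$ & $(6,2)$ & $(3,3)$ & $(5,3)$ & $(6,3)$\\ \hline
coefficient in \eqref{eq:subadd} & $3/5$ & $5/7$ & $2/5$ & $4/7$ & $5/8$\\ \hline
true coefficient & $1/2$ & $2/3$ & $0$ & $1/2$ & $1/2$\\ \hline
error term bounded & yes & yes & no & yes & no\\ \hline
\end{tabular}
\end{center}

In terms of the cohomological and projective dimensions, the theorem reads as follows.

\begin{theorem}\label{thm:serre}
Fix $c\geq 1$ and $k\geq 2$. Among the squarefree monomial ideals $I$ of height $c$ such that $R/I$ satisfies $(S_k)$, the largest value of $\cd(R,I)=\pd(R/I)$ is
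\begin{equation*}
n-\frac{n}{\lceil c/k\rceil}+O(\log n).
\end{equation*}
In particular, it is $O(\log n)$ if and only if $k\geq c$. If $k=2$ and $c\geq 4$ is even, it is $(1-2/c)n+O(1)$.
\end{theorem}

Both results come from a statement on maximal shifts, which needs neither linearity nor squarefreeness.

\begin{theorem}\label{thm:shifts}
For any positive integers $b$, $d$ and $p$, there is a constant $C$ with the following properties. Let $I$ be a monomial ideal generated in degrees at most $d$, in any number of variables and over any field, such that $t_p(R/I)<(b+1)p$.
\begin{itemize}
\item[$(i)$] We have $t_i(R/I)\leq bi+C\log(i+1)$ for all $i\geq 0$.
\item[$(ii)$] If in addition $t_p(R/I)<b(p+1)$, then $t_i(R/I)\leq bi+C$ for all $i\geq 0$.
\end{itemize}
\end{theorem}

Subadditivity says that the shifts grow with slope at most $t_p/p$. By Theorem~\ref{thm:shifts}, this slope can be rounded down to an integer. For monomial ideals primary to the maximal ideal and satisfying $N_{d,p}$, such a rounding appears in the sharp bound $\reg(I)\leq d+(n-p)\lfloor (d-1)/p\rfloor$ of Dao and Eisenbud~\cite{DE}, which they obtain from the socle. Abedelfatah~\cite{Ab} recently studied the effect on later shifts of an inequality $t_a<ea$, where $e$ is a lower bound for the degrees of the generators. His bounds depend on the largest such degree, which in Theorem~\ref{thm:shifts} affects only the constant $C$.

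Our starting point is the notion of primeness due to B\i y\i ko\u{g}lu and Civan~\cite{BC}. They call a complex prime if the deletion of any vertex lowers its regularity, and they reduce the computation of the regularity to such complexes. A similar reduction is the trimming of graphs in~\cite{DHS}. The useful feature of a prime complex is that one may pass to the link of \emph{any} vertex and lose only one in the regularity. We replace the regularity by the \emph{$b$-excess} $\max_i\,(t_i-bi)$. In a complex that is minimal for this invariant, one may pass to the link of \emph{any set of at most $b$ vertices} and lose at most $b$. We then use the hypothesis on $t_p$ to assemble a non-face from such sets, and play these two facts against each other.

{\it The organization of the paper:} Section~\ref{sect:prel} fixes the notation. The $b$-prime complexes are introduced in Section~\ref{sect:primes}, together with two local consequences of a bound on $t_p$. The two parts of Theorem~\ref{thm:shifts} are proved in Sections~\ref{sect:log} and~\ref{sect:bounded}. Section~\ref{sect:reg} contains the extremal examples and the proofs of Theorems~\ref{thm:main} and~\ref{thm:serre}. We end with some open problems.

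\section{Preliminaries}\label{sect:prel}

We refer to~\cite{HH} for the standard facts on monomial ideals used below. Homology is taken with coefficients in $\kk$, and none of our constants depends on $\kk$. Logarithms are natural, and $[s]=\{1,\ldots,s\}$.

{\bf Complexes and minors:}
A \emph{complex} $\D$ on a finite ground set $V=V(\D)$ is a nonempty family of subsets of $V$, called \emph{faces}, that is closed under taking subsets. We do not require singletons to be faces. The other subsets of $V$ are the \emph{non-faces}, and the minimal non-faces are called \emph{missing faces}. The missing faces are the supports of the minimal generators of the Stanley-Reisner ideal $I_\D\subseteq R=\kk[V]$.

For disjoint sets $A,B\subseteq V$ with $A\in\D$, the complex
\begin{equation*}
\D/A\setminus B:=\{F\subseteq V\setminus(A\cup B)\colon F\cup A\in\D\}
\end{equation*}
on the ground set $V\setminus (A\cup B)$ is a \emph{minor} of $\D$. It is \emph{proper} if $A\cup B\neq\emptyset$. The link $\lk_\D(A)$ is the case $B=\emptyset$. The deletion $\del_\D(B)$, which is the induced subcomplex $\D[V\setminus B]$, is the case $A=\emptyset$. We note two immediate properties.
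\begin{itemize}
\item[(M1)] A minor of $\D/A\setminus B$ has the form $\D/A'\setminus B'$ with $A\subseteq A'\in\D$ and $B\subseteq B'$.
\item[(M2)] Every missing face of $\D/A\setminus B$ has the form $g\setminus A$, where $g$ is a missing face of $\D$ disjoint from $B$.
\end{itemize}

{\bf Betti numbers:}
We write $t_i(\D):=t_i(R/I_\D)$ and $\reg(\D):=\reg(R/I_\D)$. The multigraded Betti numbers of $R/I_\D$ occur in squarefree degrees $W\subseteq V$, and Hochster's formula states that
\begin{equation*}
\beta_{i,W}(R/I_\D)=\dim_\kk \wH_{|W|-i-1}(\D[W]).
\end{equation*}
We say that $i$ is an \emph{index} of a complex $\G$ if $\wH_{|V(\G)|-i-1}(\G)\neq 0$. Hence $t_i(\D)$ is the largest size of a set $W$ such that $i$ is an index of $\D[W]$.

The Taylor resolution shows that $t_i(R/I)\leq di$ if the monomial ideal $I$ is generated in degrees at most $d$. Polarization replaces a monomial ideal by a squarefree one with the same graded Betti numbers. Finally, if $y_0,\ldots,y_m$ are nonconstant monomials with pairwise disjoint supports, then $R$ is free over the polynomial ring $T=\kk[y_0,\ldots,y_m]$. Consequently, for multigraded $T$-modules $M$, there is a natural isomorphism
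\begin{equation}\label{eq:flat}
\Tor^R_i(R\otimes_T M,\kk)\cong \Tor^T_i(M,\kk)
\end{equation}
that preserves multidegrees.

The next lemma and its corollary are well known.

\begin{lemma}\label{lem:mv}
Let $\D$ be a complex and let $x\in V(\D)$.
\begin{itemize}
\item[$(i)$] If $i$ is an index of $\D$, then either $i-1$ is an index of $\del_\D(x)$, or else $\{x\}\in\D$ and $i$ is an index of $\lk_\D(x)$.
\item[$(ii)$] If $\{x\}\in \D$ and $i$ is an index of $\lk_\D(x)$, then $i$ is an index of $\D$ or of $\del_\D(x)$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $j=|V(\D)|-i-1$. If $\{x\}\notin\D$, then $\D$ and $\del_\D(x)$ have the same faces, which gives $(i)$. Otherwise, both claims follow from the Mayer-Vietoris sequence
\begin{equation*}
\wH_j(\del_\D(x))\to\wH_j(\D)\to\wH_{j-1}(\lk_\D(x))\to\wH_{j-1}(\del_\D(x)).\qedhere
\end{equation*}
\end{proof}

\begin{corollary}\label{cor:monotone}
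If $\G$ is a minor of $\D$, then $t_i(\G)\leq t_i(\D)$ for all $i$.
\end{corollary}
\begin{proof}
This is clear for deletions, so it suffices to treat $\G=\lk_\D(x)$. If $i$ is an index of $\G[W]$, then $i$ is an index of $\D[W\cup\{x\}]$ or of $\D[W]$, by Lemma~\ref{lem:mv}$(ii)$ applied to $\D[W\cup\{x\}]$. Thus $t_i(\D)\geq |W|$.
\end{proof}

\section{The excess and $b$-prime complexes}\label{sect:primes}

Throughout Sections~\ref{sect:primes}--\ref{sect:bounded}, we fix positive integers $b$, $d$ and $p$.

\begin{definition}
The \emph{$b$-excess} of a complex $\D$ is
\begin{equation*}
\ex_b(\D):=\max_{i\geq 0}\,(t_i(\D)-bi).
\end{equation*}
We call $\D$ a \emph{$b$-prime complex} if $\ex_b(\G)<\ex_b(\D)$ for every proper minor $\G$ of $\D$.
\end{definition}

By Corollary~\ref{cor:monotone}, the excess does not increase when we pass to a minor. Therefore every complex has a $b$-prime minor with the same excess. If $i$ is an index of a complex $\G$, we call $|V(\G)|-bi$ the \emph{value} of the pair $(\G,i)$. Then $\ex_b(\D)$ is the largest value of a pair $(\G,i)$ with $\G$ a minor of $\D$. If $\D$ is $b$-prime, this maximum is attained only with $\G=\D$.

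\begin{example}
A complex without missing faces has excess zero. The boundary of a simplex with $s>b$ vertices is $b$-prime, and its excess is $s-b$. For $b=1$, the excess is the regularity, and the $1$-prime complexes are the prime complexes of~\cite{BC}, apart from the connectedness that is required there.
\end{example}

Passing to the link of a vertex in Lemma~\ref{lem:mv}$(i)$ lowers the value by one, whereas passing to the deletion raises it by $b-1$. So one deletion pays for $b-1$ links.

\begin{lemma}\label{lem:process}
Let $i$ be an index of a complex $\G$, let $v$ be the value of $(\G,i)$, and let $\sigma\subseteq V(\G)$. Then one of the following holds.
\begin{itemize}
\item[(L)] The set $\sigma$ is a face, and $i$ is an index of $\lk_\G(\sigma)$. This pair has value $v-|\sigma|$.
\item[(D)] There are a face $A\subsetneq\sigma$ and an element $x\in\sigma\setminus A$ such that $i-1$ is an index of $\G/A\setminus\{x\}$. This pair has value at least $v+b-|\sigma|$.
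\end{itemize}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:mv}$(i)$ to the elements of $\sigma$ one after another, and stop when a deletion occurs. If none occurs, we obtain (L). Otherwise, let $A$ be the set of elements treated before the deleted element $x$. The new value is $v+b-|A|-1\geq v+b-|\sigma|$.
\end{proof}

\begin{proposition}\label{prop:prime}
Let $\D$ be $b$-prime, and let $(\D,i)$ have value $\ex_b(\D)$. Then every set $\sigma\subseteq V(\D)$ with $|\sigma|\leq b$ is a face, and $i$ is an index of $\lk_\D(\sigma)$. In particular,
\begin{equation*}
\ex_b(\lk_\D(\sigma))\geq \ex_b(\D)-|\sigma|.
\end{equation*}
\end{proposition}
\begin{proof}
The alternative (D) of Lemma~\ref{lem:process} would give a proper minor with excess at least $\ex_b(\D)$. So (L) holds.
\end{proof}

We now translate the hypotheses of Theorem~\ref{thm:shifts} into statements on non-faces.

\begin{definition}
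A complex $\D$ is \emph{admissible} if its missing faces have at most $d$ elements and $t_p(\D)<(b+1)p$. It is \emph{strongly admissible} if, in addition, $t_p(\D)<b(p+1)$.
\end{definition}

Both properties pass to minors, by (M2) and Corollary~\ref{cor:monotone}.

\begin{lemma}\label{lem:shrink}
Let $\D$ be admissible. Let $K,P_1,\ldots,P_p$ be subsets of $V(\D)$, not necessarily disjoint, such that $|P_j|>b$ and $K\cup P_j$ is a non-face for each $j\in[p]$. Then there are elements $x_j\in P_j$ such that $K\cup\bigcup_{j=1}^p(P_j\setminus\{x_j\})$ is a non-face.
\end{lemma}
\begin{proof}
Suppose that all sets of this form are faces. In particular, $K$ is a face. If $x\in P_j\cap K$, then the choice $x_j=x$ gives a face containing $K\cup P_j$, which is impossible. If $x\in P_j\cap P_l$ with $l\neq j$, the same happens for $x_j=x$ and $x_l\neq x$, a choice that is available since $|P_l|\geq 2$. Hence $K,P_1,\ldots,P_p$ are pairwise disjoint.

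Let $\G$ be the subcomplex of $\lk_\D(K)$ induced by $P_1\cup\cdots\cup P_p$. Its missing faces are exactly $P_1,\ldots,P_p$. Thus $I_\G$ is a complete intersection, and $t_p(\G)=\sum_j|P_j|\geq (b+1)p$. This contradicts Corollary~\ref{cor:monotone}.
\end{proof}

The second lemma will be needed only in Section~\ref{sect:bounded}.

\begin{lemma}\label{lem:sandwich}
Let $\G$ be a complex whose ground set $W$ is the disjoint union of nonempty sets $P_0,P_1,\ldots,P_p$. Suppose that $P_0\cup P_j$ is a non-face for each $j\in[p]$, and that every non-face contains at least two of the sets $P_0,\ldots,P_p$. Then $t_p(\G)=|W|$.
\end{lemma}
\begin{proof}
Let $y_j\in R=\kk[W]$ be the product of the variables in $P_j$. In $T=\kk[y_0,\ldots,y_p]$, consider the ideals
\begin{equation*}
J_1=(y_0y_1,\ldots,y_0y_p)\quad\text{and}\quad J_2=(y_jy_l\colon 0\leq j<l\leq p).
\end{equation*}
By hypothesis, $J_1R\subseteq I_\G\subseteq J_2R$. Give each $y_j$ degree one in $T$. The ideal $J_1$ is resolved by a shifted Koszul complex, so $\Tor^T_{p-1}(J_1,\kk)$ is one-dimensional. It lies in the multidegree of $y_0y_1\cdots y_p$, which has degree $p+1$. The module $J_2/J_1$ is generated in degree two, so $\Tor^T_p(J_2/J_1,\kk)$ vanishes in degrees less than $p+2$. It follows that the map $\Tor^T_{p-1}(J_1,\kk)\to\Tor^T_{p-1}(J_2,\kk)$ is nonzero.

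By~\eqref{eq:flat}, the map $\Tor^R_{p-1}(J_1R,\kk)_W\to\Tor^R_{p-1}(J_2R,\kk)_W$ is nonzero as well. Since it factors through $\Tor^R_{p-1}(I_\G,\kk)_W$, we obtain $\beta_{p,W}(R/I_\G)\neq 0$.
\end{proof}

\section{A logarithmic bound on the excess}\label{sect:log}

We first show that, in an admissible complex, a bounded number of random $b$-subsets of missing faces form a non-face with probability bounded away from zero. For $b=1$, this is a statement of colorful Helly type. Related excluded configurations in hypergraphs of bounded rank were used by Holmsen~\cite{Ho} to find large cliques, and by Yolov~\cite{Yo} to count minimal transversals. The convexity step in our proof is the usual one for counting complete bipartite subgraphs.

Let $\GE$ be a nonempty family of sets of the same size $s$. For $1\leq m\leq s$, we denote by $\mu_m$ the distribution of a uniformly random $m$-subset of a uniformly random member of $\GE$.

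\begin{lemma}\label{lem:random}
There is a constant $\gamma=\gamma(d,p)>0$ with the following property. Let $\D$ be admissible, and let $\GE$ be a nonempty family of missing faces of size $s>b$. Put $\ell=p^{s-b}$. If $X_1,\ldots,X_\ell$ are independent random sets with distribution $\mu_b$, then $X_1\cup\cdots\cup X_\ell$ is a non-face with probability at least $\gamma$.
\end{lemma}
\begin{proof}
For a finite list $\mathbf{m}=(m_1,\ldots,m_u)$ of elements of $[s]$, let $\pi(\mathbf{m})$ be the probability that the union of independent random sets with distributions $\mu_{m_1},\ldots,\mu_{m_u}$ is a non-face. This number does not depend on the order of the list, and $\pi(s)=1$.

{\it Claim.} If $b<m\leq s$, then for every list $\mathbf{m}$, possibly empty,
\begin{equation*}
\pi(\mathbf{m},\underbrace{m-1,\ldots,m-1}_{p})\geq\Big(\frac{\pi(\mathbf{m},m)}{d}\Big)^p.
\end{equation*}

{\it Proof of the Claim.} Let $K$ be the random union associated with $\mathbf{m}$. Let $P_1,\ldots,P_p$ have distribution $\mu_m$ and be independent of $K$ and of each other. Write $q(K)$ for the probability, conditional on $K$, that $K\cup P_1$ is a non-face. The sets $K\cup P_1,\ldots,K\cup P_p$ are all non-faces with probability
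\begin{equation*}
\mathbb{E}\big[q(K)^p\big]\geq \big(\mathbb{E}[q(K)]\big)^p=\pi(\mathbf{m},m)^p.
\end{equation*}
Now remove a uniformly random element from each $P_j$, independently. The resulting sets have distribution $\mu_{m-1}$, and they are independent of $K$ and of each other. Whenever all the sets $K\cup P_j$ are non-faces, Lemma~\ref{lem:shrink} shows that at least one of the $m^p\leq d^p$ possible removals leaves a non-face. This proves the Claim.

Starting from the list $(s)$, we apply the Claim until all entries equal $b$. This takes $1+p+\cdots+p^{s-b-1}\leq dp^d$ steps, and it ends with $p^{s-b}$ entries. So we may take for $\gamma$ the image of $1$ under $dp^d$ iterations of the map $z\mapsto (z/d)^p$.
\end{proof}

We measure progress by the \emph{weight} $w(\D)$, the sum of the sizes of all missing faces of $\D$.

\begin{proposition}\label{prop:step}
There is a constant $\delta=\delta(d,p)>0$ such that every admissible $b$-prime complex $\D$ with at least one missing face has a $b$-prime minor $\G$ satisfying
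\begin{equation*}
\ex_b(\G)\geq \ex_b(\D)-bp^d\qquad\text{and}\qquad w(\G)\leq(1-\delta)\,w(\D).
\end{equation*}
\end{proposition}
\begin{proof}
Let $\GE$ consist of all missing faces of the size $s$ that occurs most often, so that $|\GE|\geq w(\D)/d^2$. We have $s>b$ by Proposition~\ref{prop:prime}. Let $\gamma$, $\ell$ and $X_1,\ldots,X_\ell$ be as in Lemma~\ref{lem:random}, and put $\eta=\gamma/\ell$. For $0\leq j\leq\ell$ and $b$-subsets $\sigma_1,\ldots,\sigma_j$ of $V(\D)$, define
\begin{equation*}
f(\sigma_1,\ldots,\sigma_j):=\mathbb{P}\big(\sigma_1\cup\cdots\cup\sigma_j\cup X_{j+1}\cup\cdots\cup X_\ell\notin\D\big).
\end{equation*}
For $j=0$, this probability is at least $\gamma$. For $j<\ell$, it is the expectation of $f(\sigma_1,\ldots,\sigma_j,X_{j+1})$.

We construct $b$-sets $\sigma_1,\sigma_2,\ldots$ and $b$-prime minors $\G_0=\D,\G_1,\G_2,\ldots$ of $\D$ such that
\begin{equation}\label{eq:invariant}
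\ex_b(\G_j)\geq\ex_b(\D)-bj\qquad\text{and}\qquad f(\sigma_1,\ldots,\sigma_j)\geq\gamma-j\eta.
\end{equation}
Suppose that $\G_j$ has been constructed and that $j<\ell$. If at least $\eta|\GE|$ members of $\GE$ are not contained in $V(\G_j)$, we stop.

Otherwise, $X_{j+1}\not\subseteq V(\G_j)$ has probability less than $\eta$. As $0\leq f\leq 1$, the outcomes with $X_{j+1}\subseteq V(\G_j)$ contribute more than $\gamma-(j+1)\eta\geq 0$ to the expectation of $f(\sigma_1,\ldots,\sigma_j,X_{j+1})$. Hence there is a $b$-set $\sigma_{j+1}\subseteq V(\G_j)$ with
\begin{equation}\label{eq:strict}
f(\sigma_1,\ldots,\sigma_{j+1})>\gamma-(j+1)\eta.
\end{equation}
By Proposition~\ref{prop:prime}, the set $\sigma_{j+1}$ is a face of $\G_j$, and its link has excess at least $\ex_b(\G_j)-b$. We let $\G_{j+1}$ be a $b$-prime minor of this link with the same excess. Then~\eqref{eq:invariant} holds for $j+1$.

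This construction cannot reach $\G_\ell$. Indeed, \eqref{eq:strict} would give $f(\sigma_1,\ldots,\sigma_\ell)>0$, which means that $\sigma_1\cup\cdots\cup\sigma_\ell$ is a non-face of $\D$. On the other hand, $\G_\ell=\D/A\setminus B$ for a face $A$ containing all the $\sigma_j$, by (M1).

We therefore stop at some minor $\G=\G_j=\D/A\setminus B$ with $j<\ell\leq p^d$, and its excess is as required. By (M2), each missing face of $\G$ is $g\setminus A$ for a missing face $g$ of $\D$ disjoint from $B$. Thus each missing face $g$ of $\D$ accounts for at most $|g|$ in $w(\G)$, and for at most $|g|-1$ if it meets $A\cup B$. By the stopping rule,
\begin{equation*}
w(\G)\leq w(\D)-\eta|\GE|\leq\Big(1-\frac{\gamma}{p^dd^2}\Big)w(\D).\qedhere
\end{equation*}
\end{proof}

\begin{theorem}\label{thm:log}
There is a constant $C=C(b,d,p)$ such that $\ex_b(\D)\leq C\log(n+1)$ for every admissible complex $\D$ on $n$ vertices.
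\end{theorem}
\begin{proof}
We may assume that $\D$ is $b$-prime and that $n\geq 1$. We apply Proposition~\ref{prop:step} repeatedly, as long as the current complex has a missing face. The weight is an integer, and it is at most $dn^d$ at the start, so there are at most $1+\delta^{-1}\log(dn^d)$ steps. The last complex has excess zero. Therefore $\ex_b(\D)\leq bp^d\,(1+\delta^{-1}\log(dn^d))$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:shifts}$(i)$}]
After polarization, we may assume that $I=I_\D$ for an admissible complex $\D$. Let $i\geq 1$ be an index of $\D[W]$. We have $|W|\leq di$ by the Taylor resolution, and Theorem~\ref{thm:log} gives
\begin{equation*}
|W|-bi\leq\ex_b(\D[W])\leq C\log(di+1)\leq Cd\log(i+1).\qedhere
\end{equation*}
\end{proof}

\section{Complexes with bounded excess}\label{sect:bounded}

So far we have only used that the alternative (D) in Lemma~\ref{lem:process} costs nothing when $|\sigma|=b$. When $|\sigma|<b$, it raises the value strictly. In a strongly admissible complex, we can assemble a non-face from sets of which all but one are this small, and this severely restricts the $b$-prime complexes.

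\begin{lemma}\label{lem:ramsey}
There is an integer $L=L(d,p)$ with the following property. If a strongly admissible complex $\D$ has $L$ pairwise disjoint missing faces, then there are positive integers $s_1,\ldots,s_u$ and families $\SE_1,\ldots,\SE_u$ of subsets of $V(\D)$ such that
\begin{itemize}
\item[$(i)$] each $\SE_a$ consists of at least $d$ sets of size $s_a$, and the members of all these families are pairwise disjoint;
\item[$(ii)$] $\sigma_1\cup\cdots\cup\sigma_u$ is a non-face for every choice of $\sigma_a\in\SE_a$;
\item[$(iii)$] $s_1+\cdots+s_u\leq d$, $s_1\leq b$, and $s_a<b$ for $a\geq 2$.
\end{itemize}
\end{lemma}
\begin{proof}
At least $L/d$ of the given missing faces have the same size $s\leq d$. List them as $g_1,g_2,\ldots$ and order the elements of each one. For $S\subseteq[s]$, let $g_j[S]$ be the set of elements of $g_j$ in the positions $S$. A \emph{pattern} is a sequence $(S_1,\ldots,S_u)$ of nonempty subsets of $[s]$, and its \emph{copies} are the sets
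\begin{equation*}
g_{j_1}[S_1]\cup\cdots\cup g_{j_u}[S_u]\qquad\text{with } j_1<\cdots<j_u.
\end{equation*}
Put $N=\max\{d,p\}$. There are boundedly many patterns of length at most $d$. By Ramsey's theorem, if $L$ is large enough, we may pass to a subsequence $g_1,\ldots,g_{dN}$ such that, for each of these patterns, either all copies are faces or all copies are non-faces.

Let $Y=g_1\cup\cdots\cup g_{dN}$. The \emph{parts} of a set $U\subseteq Y$ are its nonempty intersections with the $g_j$. Its \emph{profile} is $(n_s,n_{s-1},\ldots,n_1)$, where $n_m$ is the number of parts of size $m$. We order profiles lexicographically, so that removing an element from $U$ makes its profile smaller.

Choose a non-face $U\subseteq Y$ with the smallest profile. Then
\begin{equation}\label{eq:minimal}
\text{every subset of $Y$ with a smaller profile than $U$ is a face.}
\end{equation}
In particular, $U$ is a missing face. It is a copy of a pattern $(S_1,\ldots,S_u)$, and the numbers $s_a:=|S_a|$ have sum at most $d$. Define
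\begin{equation*}
\SE_a:=\{g_j[S_a]\colon (a-1)N<j\leq aN\}\qquad\text{for } a\in[u].
\end{equation*}
Then $(i)$ is clear. Each union in $(ii)$ is a copy of the same pattern as $U$, so it is a non-face with the same profile as $U$.

Let $m=s_a$ be the largest of $s_1,\ldots,s_u$. Choose distinct sets $P_1,\ldots,P_p\in\SE_a$, choose one set from each of the other families, and let $K$ be the union of the latter sets. Then $K\cup P_j$ is a non-face for each $j\in[p]$.

{\it Claim $1$.} We have $m\leq b$.

{\it Proof of Claim $1$.} For any $x_j\in P_j$, the set $K\cup\bigcup_j(P_j\setminus\{x_j\})$ has no part of size greater than $m$, and it has fewer parts of size $m$ than $U$. So it is a face by~\eqref{eq:minimal}. If $m>b$, this contradicts Lemma~\ref{lem:shrink}.

{\it Claim $2$.} At most one of $s_1,\ldots,s_u$ equals $b$.

{\it Proof of Claim $2$.} Otherwise $m=b$, and $K$ has a part $P_0$ of size $b$. The set $K_0=K\setminus P_0$ is a face by~\eqref{eq:minimal}, and it has two fewer parts of size $b$ than $U$. Let $\G$ be the subcomplex of $\lk_\D(K_0)$ induced by $P_0\cup P_1\cup\cdots\cup P_p$. Each $P_0\cup P_j$ with $j\in[p]$ is a non-face of $\G$. If $F\subseteq V(\G)$ contains at most one of $P_0,\ldots,P_p$, then $K_0\cup F$ has a smaller profile than $U$, so $F$ is a face of $\G$. Lemma~\ref{lem:sandwich} now gives $t_p(\G)=b(p+1)$. This is impossible, since $\G$ is a minor of a strongly admissible complex.

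After renumbering the families so that $s_1$ is the largest size, the two claims give $(iii)$. The renumbering does not affect $(i)$ and $(ii)$.
\end{proof}

\begin{proposition}\label{prop:matching}
A strongly admissible $b$-prime complex does not have $L$ pairwise disjoint missing faces, where $L$ is as in Lemma~\ref{lem:ramsey}.
\end{proposition}
\begin{proof}
Suppose that $\D$ is a counterexample, and take the families $\SE_1,\ldots,\SE_u$ of Lemma~\ref{lem:ramsey}. Let $(\D,i)$ be a pair of value $e=\ex_b(\D)$. Choose any $\sigma_1\in\SE_1$. By Proposition~\ref{prop:prime}, we may pass to the pair $(\lk_\D(\sigma_1),i)$, which has value $e-s_1$.

We now treat the families $\SE_2,\ldots,\SE_u$ in turn. When we are at $\SE_a$, we take a member $\sigma$ that has not been used, apply Lemma~\ref{lem:process} to $\sigma$ and the current pair, and replace this pair by the new one. This is possible, because each step removes only elements of the set being used, and these sets are pairwise disjoint. If (D) occurs, the value rises by at least $b-s_a\geq 1$, and we stay at $\SE_a$. If (L) occurs, the value drops by $s_a$; we then put $\sigma_a:=\sigma$ and move to the next family.

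The total drop in value is at most $s_1+\cdots+s_u\leq d$. The current complex is always a proper minor of $\D$, so the value stays below $e$. Hence (D) occurs at most $d-1$ times altogether, and no family is exhausted before (L) occurs in it. By (M1), we end with a minor $\D/A\setminus B$ in which the face $A$ contains $\sigma_1\cup\cdots\cup\sigma_u$. This contradicts Lemma~\ref{lem:ramsey}$(ii)$.
\end{proof}

\begin{theorem}\label{thm:bounded}
There is a constant $C=C(d,p)$ such that $\ex_b(\D)\leq C$ for every strongly admissible complex $\D$.
\end{theorem}
\begin{proof}
We use induction on $d$, keeping $b$ and $p$ fixed, and we may assume that $\D$ is $b$-prime. If $d\leq b$, then $\D$ has no missing faces by Proposition~\ref{prop:prime}, so its excess is zero.

Let $d>b$, and let $H$ be the union of a maximal family of pairwise disjoint missing faces. Then $H$ meets every missing face, and $|H|\leq dL$ by Proposition~\ref{prop:matching}. Starting with a pair $(\D,i)$ of value $\ex_b(\D)$, we apply Lemma~\ref{lem:mv}$(i)$ to all elements of $H$, one after another. Each step lowers the value by at most one. So we reach a minor $\G=\D/A\setminus B$ with $A\cup B=H$ and $\ex_b(\G)\geq\ex_b(\D)-dL$.

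Every missing face of $\D$ that avoids $B$ meets $A$. By (M2), the missing faces of $\G$ therefore have at most $d-1$ elements. The induction hypothesis applies to $\G$, and we obtain $\ex_b(\D)\leq dL+C(d-1,p)$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:shifts}$(ii)$}]
The polarization of $I$ is the Stanley-Reisner ideal of a strongly admissible complex, so Theorem~\ref{thm:bounded} applies.
\end{proof}

\section{Regularity of partially linear ideals}\label{sect:reg}

It remains to construct ideals that attain our bounds. We use the squarefree form of the truncation principle of Eisenbud, Huneke and Ulrich~\cite{EHU}. Truncations of complete intersections already served as the extremal examples for $p=2$ and odd $d$ in~\cite{DT,DV}.

\begin{lemma}\label{lem:trunc}
Let $J$ be a squarefree monomial ideal in $n$ variables such that $\reg(R/J)\geq d$ and $t_i(R/J)\leq i+d-1$ for $1\leq i\leq p$. Then $r_{d,p}(n)\geq\reg(R/J)$.
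\end{lemma}
\begin{proof}
Let $I$ be generated by the squarefree monomials of degree $d$ in $J$. Since $J$ is generated in degrees at most $d$, the Stanley-Reisner complexes of $I$ and $J$ have the same faces of size at least $d$. Their induced subcomplexes thus have the same homology in dimensions at least $d-1$. By Hochster's formula, $\beta_{i,j}(R/I)=\beta_{i,j}(R/J)$ whenever $j-i\geq d$. It follows that $I$ satisfies $N_{d,p}$ and that $\reg(R/I)=\reg(R/J)$.
\end{proof}

To show that the error term can be unbounded, we need the following result.

\begin{theorem}[{\cite[Section 6]{CKV}}]\label{thm:ckv}
For any positive integers $p$ and $r$, there is a squarefree monomial ideal that satisfies $N_{2,p}$ and whose quotient ring has regularity $r$.
\end{theorem}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}}]
We have $d-1=(b-1)p+\rho$ with $0\leq\rho<p$.

{\it The upper bounds.} Let $I_\D$ satisfy $N_{d,p}$. Then $t_p(\D)\leq p+d-1=bp+\rho$. Hence $\D$ is admissible, and it is strongly admissible if $\rho<b$. If $\beta_{i,j}(R/I_\D)\neq 0$, then $j\leq n$ and $bi\geq j-\ex_b(\D)$, so that
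\begin{equation*}
j-i\leq\Big(1-\frac1b\Big)n+\frac{\ex_b(\D)}{b}.
\end{equation*}
The last term is $O(\log n)$ by Theorem~\ref{thm:log}, and it is bounded when $\rho<b$ by Theorem~\ref{thm:bounded}.

{\it The lower bound.} There is nothing to prove if $b=1$, so let $b\geq 2$. Put $m=\lfloor n/b\rfloor$, and let $J$ be generated by $m$ squarefree monomials of degree $b$ with pairwise disjoint supports. Then $t_i(R/J)\leq bi\leq i+d-1$ for $1\leq i\leq p$, and $\reg(R/J)=(b-1)m$. For large $n$, Lemma~\ref{lem:trunc} gives $r_{d,p}(n)\geq(b-1)m\geq(1-1/b)n-b$. The remaining values of $n$ are absorbed by the constant $C$.

{\it The case $\rho\geq b$.} Fix $r\geq d$. Take an ideal as in Theorem~\ref{thm:ckv}, and restrict it to a multidegree in which its regularity is attained. We obtain a complex $\D_0$ on $m_0$ vertices such that $m_0-r$ is an index of $\D_0$ and $t_i(\D_0)\leq i+1$ for $0\leq i\leq p$.

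Let $n\geq bm_0$ and $m=\lfloor n/b\rfloor$. Choose squarefree monomials $y_1,\ldots,y_m\in R$ of degree $b$ with pairwise disjoint supports. Substitute $y_1,\ldots,y_{m_0}$ for the variables in $I_{\D_0}$, and add the generators $y_{m_0+1},\ldots,y_m$. Call the resulting ideal $J$. By~\eqref{eq:flat}, the substitution multiplies all shifts by $b$, and adding the new generators tensors the minimal resolution with a Koszul complex. Therefore, for $1\leq i\leq p$,
\begin{equation*}
t_i(R/J)\leq b(i+1)\leq i+(b-1)p+\rho=i+d-1,
\end{equation*}
where the second inequality uses $\rho\geq b$. For the same reason, $\beta_{m-r,\,bm}(R/J)\neq 0$, so $\reg(R/J)\geq(b-1)m+r\geq d$. By Lemma~\ref{lem:trunc},
\begin{equation*}
r_{d,p}(n)-\Big(1-\frac1b\Big)n\geq r-b\qquad\text{for all } n\geq bm_0.
\end{equation*}
Since $r$ was arbitrary, the difference tends to infinity.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:serre}}]
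Let $I$ be a nonzero squarefree monomial ideal with Alexander dual $I^\vee$. Theorems of Lyubeznik~\cite{Ly} and Terai~\cite{Te} give
\begin{equation*}
\cd(R,I)=\pd(R/I)=\reg(R/I^\vee)+1.
\end{equation*}
By a theorem of Yanagawa~\cite[Corollary 3.7]{Ya}, the ideal $I$ has height $c$ and $R/I$ satisfies $(S_k)$ if and only if $I^\vee$ satisfies $N_{c,k}$. As Alexander duality is an involution, the maximum in question is $r_{c,k}(n)+1$, and Theorem~\ref{thm:main} applies. If $k=2$ and $c\geq 4$ is even, then $\rho=1<c/2=b$, so the error term is bounded.
\end{proof}

\begin{remark}
If a homogeneous ideal $I$ has a squarefree initial ideal, then the two quotient rings have the same projective dimension, and one satisfies $(S_k)$ if and only if the other does~\cite{CV}. Hence the upper bounds on $\pd(R/I)$ in Theorem~\ref{thm:serre} hold for all such ideals.
\end{remark}

We close the section with two further consequences of Theorem~\ref{thm:shifts}. The first extends the bound of Dao and Eisenbud~\cite{DE} from primary ideals to all monomial ideals, up to the error term. Their examples show that its coefficient cannot be lowered.

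\begin{corollary}
Let $b$ and $\rho$ be as in Theorem~\ref{thm:main}. Every monomial ideal in $n\geq 2$ variables satisfying $N_{d,p}$ has
\begin{equation*}
\reg(R/I)\leq\Big\lfloor\frac{d-1}{p}\Big\rfloor n+C\log n,
\end{equation*}
where $C=C(d,p)$. If $\rho<b$, then $C\log n$ can be replaced by $C$.
\end{corollary}
\begin{proof}
We have $t_p(R/I)\leq bp+\rho$ and $b-1=\lfloor(d-1)/p\rfloor$. Now apply Theorem~\ref{thm:shifts} for $i\leq\pd(R/I)\leq n$.
\end{proof}

\begin{corollary}
Let $\CE$ be any family of monomial ideals generated in degrees at most $d$ whose projective dimensions are unbounded. Let $T_i$ be the maximum of $t_i(R/I)$ over $I\in\CE$. Then there is an integer $b\in[d]$ such that $bi\leq T_i\leq bi+O(\log i)$. In particular, $\lim_{i\to\infty}T_i/i$ is an integer.
\end{corollary}
\begin{proof}
We have $i\leq T_i\leq di$ for all $i\geq 1$. Let $b$ be the minimum of $\lfloor T_i/i\rfloor$, attained at $i=p$. Then $T_i\geq bi$ for all $i$, while $T_p<(b+1)p$. So Theorem~\ref{thm:shifts}$(i)$ applies to every ideal in $\CE$, with the same constant.
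\end{proof}

\section{Conclusion}\label{sect:concl}

When $\rho\geq b$, Theorem~\ref{thm:main} shows that the error term tends to infinity at most logarithmically, but it does not identify the rate. For $d=2$, our upper bound has the same order as the one in~\cite{DHS}, while a doubly logarithmic bound is known for Cohen-Macaulay quotients~\cite{CKV}.

\begin{problem}
What is the order of growth of $r_{d,p}(n)-(1-1/b)n$ when $\rho\geq b$?
\end{problem}

When $\rho<b$, our constant comes from Ramsey's theorem and is very large. An exact formula would require a finer study of the strongly admissible $b$-prime complexes. The first open case is that of linearly presented quartics, where we have shown that $r_{4,2}(n)=n/2+O(1)$.

\begin{problem}
Determine $r_{d,2}(n)$ exactly for even $d\geq 4$ and large $n$.
\end{problem}

Finally, our arguments rely on links and deletions, and they leave the question of Dao, Huneke and Schweig open for arbitrary ideals.

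\begin{problem}
Let $\kk$ have positive characteristic, and let $I$ be a homogeneous ideal of height $c$ such that $R/I$ satisfies $(S_k)$, where $k\geq 2$. Is it true that $\cd(R,I)\leq n-n/\lceil c/k\rceil+o(n)$ for fixed $c$ and $k$?
\end{problem}

\begin{thebibliography}{00}

\bibitem{Ab} A.~Abedelfatah,
{\em Maximal shifts below the Taylor bound,}
preprint, arXiv:2609.32135, (2026).

\bibitem{ABHMW} K.~Adiprasito, A.~Bj\"orner, J.~Hakavuori, M.~Margaritis and V.~Welker,
{\em Subadditivity of shifts, Eilenberg--Zilber shuffle products and homology of lattices,}
arXiv:2404.16643, (2024).

\bibitem{BC} T.~B\i y\i ko\u{g}lu and Y.~Civan,
{\em Castelnuovo-Mumford regularity of graphs,}
arXiv preprint, (2015); Combinatorica, 38, (2018), 1353--1383.

\bibitem{CV} A.~Conca and M.~Varbaro,
{\em Square-free Gr\"obner degenerations,}
Invent. Math., 221, (2020), 713--730.

\bibitem{CKV} A.~Constantinescu, T.~Kahle and M.~Varbaro,
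{\em Linear syzygies, hyperbolic Coxeter groups and regularity,}
Compos. Math., 155, (2019), 1076--1097.

\bibitem{DE} H.~Dao and D.~Eisenbud,
{\em Linearity of free resolutions of monomial ideals,}
Res. Math. Sci., 9, (2022); arXiv:2201.11263.

\bibitem{DHS} H.~Dao, C.~Huneke and J.~Schweig,
{\em Bounds on the regularity and projective dimension of ideals associated to graphs,}
J. Algebraic Combin., 38, (2013), 37--55.

\bibitem{DT} H.~Dao and S.~Takagi,
{\em On the relationship between depth and cohomological dimension,}
Compos. Math., 152, (2016), 876--888.

\bibitem{DV} H.~Dao and T.~Vu,
{\em Regularity of linearly presented squarefree monomial ideals,}
arXiv:2406.10595, (2024).

\bibitem{EHU} D.~Eisenbud, C.~Huneke and B.~Ulrich,
{\em The regularity of Tor and graded Betti numbers,}
Amer. J. Math., 128, (2006), 573--605.

\bibitem{Fa} G.~Faltings,
{\em \"Uber lokale Kohomologiegruppen hoher Ordnung,}
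J. Reine Angew. Math., 313, (1980), 43--51.

\bibitem{HH} J.~Herzog and T.~Hibi,
{\em Monomial Ideals,}
GTM 260, Springer, (2011).

\bibitem{Ho} A.F.~Holmsen,
{\em Large cliques in hypergraphs with forbidden substructures,}
Combinatorica, 40, (2020), 527--537.

\bibitem{HL} C.~Huneke and G.~Lyubeznik,
{\em On the vanishing of local cohomology modules,}
Invent. Math., 102, (1990), 73--93.

\bibitem{JS} T.~Januszkiewicz and J.~\'Swi\k{a}tkowski,
{\em Hyperbolic Coxeter groups of large dimension,}
Comment. Math. Helv., 78, (2003), 555--583.

\bibitem{Ly} G.~Lyubeznik,
{\em On the local cohomology modules $H^i_{\mathfrak a}(R)$ for ideals $\mathfrak a$ generated by monomials in an $R$-sequence,}
in Complete Intersections, Lecture Notes in Math., 1092, Springer, (1984), 214--220.

\bibitem{Os} D.~Osajda,
{\em A construction of hyperbolic Coxeter groups,}
Comment. Math. Helv., 88, (2013), 353--367.

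\bibitem{Te} N.~Terai,
{\em Alexander duality theorem and Stanley-Reisner rings,}
S\=urikaisekikenky\=usho K\=oky\=uroku, 1078, (1999), 174--184.

\bibitem{Ya} K.~Yanagawa,
{\em Alexander duality for Stanley-Reisner rings and squarefree $\mathbb{N}^n$-graded modules,}
J. Algebra, 225, (2000), 630--645.

\bibitem{Yo} N.~Yolov,
{\em Blocker size via matching minors,}
Discrete Math., 341, (2018), 2237--2242.

\end{thebibliography}
\end{document}
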